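# The Ornstein–Uhlenbeck semigroup on stratified groups of arbitrary step: spectrum, spectral projections and time regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_t=e^{-tN}$ be Lust-Piquard's Mehler semigroup on a stratified group of step $k$, acting on $L^q$ of the heat kernel measure, $1<q<\infty$. We prove that in every step the spectrum of $N$ is $\{0,1,2,\dots\}$, and we compute its spectral projections $\Pi_n$. For $k\ge2$, up to constants, $\|\Pi_n\|^{1/n}$ lies between $n^{1-1/k}$ and $n^{1/2+1/3+\dots+1/k}$, and both exponents are attained in every step. We also show that $t\mapsto T_t$ has Gevrey order exactly $k$, and that the eigenfunctions are complete if and only if $k\le2$.

## 1. Introduction

Let $G$ be a stratified group of step $k$, with Lie algebra $V_1\oplus\dots\oplus V_k$, dilations $\delta_r$, Haar measure $dx$ and homogeneous dimension $Q$. Fix a basis $X_1,\dots,X_d$ of $V_1$, viewed as left-invariant vector fields. Put
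$$L=-\sum X_i^2,\qquad P_sf(x)=e^{-sL/2}f(x)=\int f(y)\,p_s(y^{-1}x)\,dy,\qquad p=p_1,\qquad \mu=p\,dx .$$
We write $\|\cdot\|_q$ for the norm of $L^q(\mu)$ and for the operator norm on that space. Lust-Piquard [LP] introduced the Markov semigroup
$$T_tf=e^{-tN}f=(P_{1-\rho^2}f)\circ\delta_\rho,\qquad \rho=e^{-t}.$$
It is a strongly continuous contraction semigroup on $L^q(\mu)$ for $1\le q<\infty$. It is not symmetric unless $G$ is abelian.

Let $\mathcal P_n$ be the space of polynomials of homogeneous degree $n$. On polynomials, $e^{sL}$ is a finite series for every real $s$. Put $E_n=e^{L/2}\mathcal P_n$. For smooth $u$, let
$$J_nu(x)=\frac1{n!}\,\partial_r^n\,u(\delta_rx)\Big|_{r=0}.$$
This is the $\mathcal P_n$-component of the Taylor series of $u$ at the identity $e$. Finally, let $H_j=1+\frac12+\dots+\frac1j$.

### Previous results

Lust-Piquard proved that $T_t$ is compact on $L^q(\mu)$ for $1<q<\infty$. Her main theorem [LP, Theorem 7] says that, *on the closure of the polynomials*, $N$ has spectrum $\mathbb N_0$ and eigenspaces $E_n$. This determines the whole spectrum when polynomials are dense.

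Density is asserted for $k\le4$ in [LP, Proposition 8]. However, the proof identifies the density problem for the weight $e^{-|x|^\alpha}$ on the line with the problem on the half-line. The thresholds for these problems are $\alpha=1$ and $\alpha=1/2$ respectively. Theorem D below shows that density fails for all $k\ge3$, so that argument gives the full spectrum only for $k\le2$.

Gordina and Sarkar [GS] developed the step-two theory. They treat Lévy perturbations, algebraic multiplicities, non-normality, the $L^1$ spectrum and certain co-eigenfunctions. The Euclidean non-symmetric theory is due to Metafune, Pallara and Priola [MPP]. In arbitrary step, Baudoin and Yang [BY] recently proved the H.-Q. Li gradient inequality and the logarithmic Sobolev inequality for $\mu$; we do not use these.

To my knowledge, the full spectrum has not been established in general for $k\ge3$. The growth of the spectral projections and the time regularity were unknown even on the Heisenberg group.

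### New results

Throughout, $1<q<\infty$ unless stated otherwise. Constants $c,C>0$ never depend on $n$.

**Theorem A.** *Let $G$ have any step. The spectrum of $N$ on $L^q(\mu)$ is $\mathbb N_0$, and that of $T_t$, $t>0$, is $\{0\}\cup e^{-t\mathbb N_0}$. The eigenvalue $n$ is semisimple, its eigenspace is $E_n$, and its Riesz projection is*
$$\Pi_n=e^{L/2}J_nP_1 .$$
*Moreover, $\big\|T_t-\sum_{n<m}e^{-nt}\Pi_n\big\|_q\le C_me^{-mt}$ for all $m\ge0$ and $t\ge0$.*

For $k=1$ the $\Pi_n$ are orthogonal projections on $L^2(\mu)$. In every other case their norms grow faster than exponentially.

**Theorem B.** *Let $k\ge2$. For all $n\ge1$,*
$$c\,n^{1-1/k}\le\|\Pi_n\|_q^{1/n}\le C\,n^{H_k-1}.$$
*In particular, $\|\Pi_n\|_q^{1/n}\asymp\sqrt n$ on every group of step two. Both exponents are optimal for every $k$:*

1. *On the model filiform group of step $k$, $\|\Pi_n\|_q^{1/n}\asymp n^{1-1/k}$.*
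2. *On the free nilpotent group of step $k$ with $d\ge k$ generators, $\|\Pi_n\|_q^{1/n}\asymp n^{H_k-1}$.*

*On every non-abelian $G$ there is a bounded continuous $f$ such that $\sum_n e^{-nt}\Pi_nf$ diverges in $L^1(\mu)$ for every $t\ge0$.*

For example, the exponent is $2/3$ on the Engel group and $5/6$ on the free group of step three and rank three. Thus the step alone does not determine it. We do not compute it for every individual group.

**Theorem C.** *Let $k\ge2$. For every $t>0$ there are $c,C>0$ such that*
$$c\,n^k\le\|N^nT_t\|_q^{1/n}\le C\,n^k\qquad(n\ge1).$$
*Hence $t\mapsto T_t$ has Gevrey order exactly $k$ at every $t>0$. In particular, it is nowhere analytic.*

In step two, [LP, Theorem 12] describes the eigenspaces by generating functions, and the cases $k=3,4$ are left open there. The construction uses a family $\mathcal F$ of matrix coefficients $\varphi$ with $L\varphi=\lambda_\varphi\varphi$. In every step, $\mathcal F$ is total in $L^q(\mu)$ [LP, Proposition 10]. Put
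$$h_n^\varphi=\partial_r^n\big(e^{\lambda_\varphi r^2/2}\,\varphi\circ\delta_r\big)\big|_{r=0}.$$

**Theorem D.** *Polynomials are dense in $L^q(\mu)$ if and only if $k\le2$. For $k\ge3$ their closure has infinite codimension. In every step, $\{h_n^\varphi:\varphi\in\mathcal F\}$ spans $E_n$. Consequently, part (c) of [LP, Theorem 12] holds in every step, while its completeness assertions (a) and (b) fail whenever $k\ge3$.*

The proof of Theorem A combines the intertwining relation of [LP, Lemma 5] with the strategy, used in [MPP] and [GS], of showing through derivative estimates that eigenfunctions are polynomials. The main new tool for Theorems B and C is a Bernstein inequality with optimal dependence on the number of derivatives (Section 4). Its proof is a commutator argument in the tradition of Nelson [Ne]. The extremal examples use Agmon's method [Ag] and potentials of the type studied by Simon [Si].

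## 2. Preliminaries

Extend $X_1,\dots,X_d$ to a basis $Z_1,\dots,Z_\nu$ adapted to the layers. Put $\deg Z_i=j$ if $Z_i\in V_j$, and use the corresponding exponential coordinates. Let $U=Z_\nu\in V_k$. Since $U$ is central, we can write $x=x'\exp(\zeta U)$, where $\zeta$ is the last coordinate of $x$ and $x'$ has last coordinate zero.

Let $|x|$ be the Carnot–Carathéodory distance from $e$, and let $B=\{|x|\le1\}$. We write $X_I$ for a product of $|I|$ horizontal fields $X_i$. A norm without subscript is the norm, or operator norm, of the Hilbert space under discussion, usually $L^2(G,dx)$.

We use three standard facts.

**(F1)** For $0<\varepsilon<1$ and every left-invariant differential operator $D$,
$$p(x)\ge c_\varepsilon e^{-(1+\varepsilon)|x|^2/2},\qquad |Dp(x)|\le C_{D,\varepsilon}\,e^{-(1-\varepsilon)|x|^2/2}.$$
See [VSC, Theorem IV.4.2] and [Va]. Also $p_s=s^{-Q/2}p\circ\delta_{1/\sqrt s}$.

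**(F2)** The subspace $\bigcap_m\operatorname{Dom}L^m$ of $L^2(G,dx)$ is stable under left-invariant differential operators. On it, $\|Du\|\le C_D\|L^{a/2}u\|$ whenever $D$ is left-invariant and homogeneous of degree $a$. See [Fo, §4].

**(F3)** If $\pi$ is an irreducible unitary representation, then $\pi(p_s)=e^{-s\pi(L)/2}$ is trace class, and $\pi(L)$ has an orthonormal basis of smooth eigenvectors. Let $F$ be such a unit eigenvector, with eigenvalue $\lambda$, and let $F'$ be any unit vector. Then $\varphi(x)=\langle\pi(x)F,F'\rangle$ is smooth and
$$|\varphi|\le1,\qquad L\varphi=\lambda\varphi,\qquad P_s\varphi=e^{-\lambda s/2}\varphi .$$
See [CG, Theorems 4.2.1 and A.2.7] and [LP, §3.5.2].

### Kernel estimates

By (F1) and Hölder's inequality,
$$\int|f(y)|\,e^{-\theta|y|^2/2}\,dy\le C_\theta\|f\|_q\qquad(\theta>1/q).\tag{1}$$
Conjugating $T_t$ to $L^q(G,dx)$ gives the integral operator with kernel
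$$K_t(x,y)=p(x)^{1/q}\,p_{1-\rho^2}(y^{-1}\delta_\rho x)\,p(y)^{-1/q}.$$

**Lemma 1.** *(a) The map sending $f$ to $(s,x)\mapsto P_sf(x)$ is continuous from $L^q(\mu)$ to $C^\infty((0,q)\times G)$.*

*(b) Locally uniformly in $t>0$, we have $K_t(x,y)\le Ce^{-c(|x|^2+|y|^2)}$. In particular, $T_t$ is compact.*

*Proof.* (a) Let $(s,x)$ range over a compact subset of $(0,q)\times G$. By (F1) and the heat equation, each derivative of $p_s(y^{-1}x)$ in $(s,x)$ is $O(e^{-\theta|y|^2/2})$ for some $\theta>1/q$. Now apply (1).

(b) Put $a=|x|$ and $b=|y|$. Then $|y^{-1}\delta_\rho x|\ge|b-\rho a|$. The quadratic form
$$\frac{(b-\rho a)^2}{1-\rho^2}+\frac{a^2-b^2}{q}=\frac{(1-\frac1q)(b-\rho a)^2+\frac1q(a-\rho b)^2}{1-\rho^2}$$
is positive definite. Hence (F1) with small $\varepsilon$ gives the bound. Such a kernel is a Hille–Tamarkin kernel, so it defines a compact operator. ∎

### Taylor expansions and polynomials

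For smooth $u$ and $M\ge1$,
$$\Big|u(x)-\sum_{j<M}J_ju(x)\Big|\le\frac{(d|x|)^M}{M!}\max_{|I|=M}\ \sup_{|y|\le|x|}|X_Iu(y)|.\tag{2}$$
To see this, take a unit-speed geodesic $\gamma$ from $e$ to $x$, with controls $v_i$. Iterate $M$ times the identity
$$u(\gamma(t))=u(e)+\sum_i\int_0^t v_i(s)\,X_iu(\gamma(s))\,ds.$$
The remainder has the stated bound. When $\gamma$ is dilated by $\delta_r$, the $j$-th term is multiplied by $r^j$ and the remainder is $O(r^M)$. So the $j$-th term equals $J_ju(x)$.

Next, let $g(r)=\sum_{j\le n}g_jr^j$, $n\ge1$, have coefficients in a normed space. Then
$$\sum_j\|g_j\|\le C^n\int_0^1\|g(r)\|\,dr.\tag{3}$$
This follows by expanding $g$ in shifted Legendre polynomials: the $m$-th one is bounded by $1$ on $[0,1]$, and its coefficients have absolute sum at most $6^m$. With a different $C$, the inequality holds on any fixed interval and, by iteration, on any fixed cube.

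**Lemma 2.** *Let $0<\alpha\le\beta$. Suppose that on $[0,1]$ we have $|g|\le\alpha$ and $|g(r)-\sum_{j<M}g_jr^j|\le\beta r^M$. Then $|g_n|\le C^M\alpha^{1-n/M}\beta^{n/M}$ for $n<M$.*

*Proof.* Let $r_0=(\alpha/\beta)^{1/M}$. The polynomial $\sum_{j<M}g_j(r_0r)^j$ is bounded by $2\alpha$ on $[0,1]$. Apply (3). ∎

Let $[h]$ denote the largest modulus of a coefficient of a polynomial $h$.

**Lemma 3.** *Let $1\le q<\infty$, $n\ge1$ and $h\in\mathcal P_n$. The four quantities*
$$\|e^{L/2}h\|_q,\qquad\|h\|_q,\qquad n^{n/2}\sup_B|h|,\qquad n^{n/2}[h]$$
*agree up to factors $C^n$.*

*Proof.* The ball $B$ contains a cube and is contained in a cube. By (3), the quantities $[h]$, $\sup_B|h|$ and $\int_B|h|\,dx$ therefore agree up to factors $C^n$.

Since $|h(x)|\le|x|^n\sup_B|h|$, (F1) gives $\|h\|_q\le C^nn^{n/2}\sup_B|h|$. Conversely,
$$\|h\|_q\ge\|h\|_1\ge ce^{-n}\int_{|x|\le\sqrt n}|h|\,dx\ge ce^{-n}n^{n/2}\int_B|h|\,dx .$$

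The map $s\mapsto P_sh$ is a polynomial of degree at most $n$. For $0\le s\le1$,
$$\|P_sh\|_q^q\le\int|h|^qp_{1+s}\,dx=(1+s)^{nq/2}\|h\|_q^q.$$
Using (3) and evaluating at $s=-1$ gives $\|e^{L/2}h\|_q\le C^n\|h\|_q$.

Finally, put $g=e^{L/2}h$. The polynomial $r\mapsto g\circ\delta_r$ has leading term $r^nh$. For $\frac14\le r\le\frac12$ we have $p_{r^2}\le Cp$, so $\|g\circ\delta_r\|_q\le C\|g\|_q$. By (3), $\|h\|_q\le C^n\|g\|_q$. ∎

## 3. Spectrum and completeness

### Proof of Theorem A

Define $\Pi_n=e^{L/2}J_nP_1$. Since $1<q$, Lemma 1(a) shows that $\Pi_n$ is bounded on $L^q(\mu)$. Its range is $E_n$. Since $P_1e^{L/2}$ is the identity on polynomials, $\Pi_n^2=\Pi_n$ and $\Pi_n\Pi_m=0$ for $m\ne n$.

The scaling relation $P_s(g\circ\delta_\rho)=(P_{\rho^2s}g)\circ\delta_\rho$ and Fubini's theorem give
$$P_1T_tf=(P_1f)\circ\delta_\rho .$$
For $h\in\mathcal P_n$ we also have
$$T_te^{L/2}h=(e^{\rho^2L/2}h)\circ\delta_\rho=e^{L/2}(h\circ\delta_\rho)=\rho^ne^{L/2}h.$$
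Therefore
$$\Pi_nT_t=T_t\Pi_n=e^{-nt}\Pi_n.\tag{4}$$

Suppose that $T_\tau f=zf$, where $\tau>0$, $z\ne0$ and $f\ne0$. Then $f$ is smooth by Lemma 1(a). Choose $M$ with $e^{-M\tau}<|z|$, and put $\rho_j=e^{-j\tau}$. For $|I|=M$, differentiating $f=z^{-j}T_{j\tau}f$ gives
$$X_If(x)=z^{-j}\rho_j^M\,\big(X_IP_{1-\rho_j^2}f\big)(\delta_{\rho_j}x).$$
As $j\to\infty$, the last factor tends to $X_IP_1f(e)$ by Lemma 1(a), while $z^{-j}\rho_j^M\to0$. Hence $X_If=0$ for all $|I|=M$, and $f$ is a polynomial by (2). The space of polynomials is $\bigoplus_nE_n$. So (4) forces $z=e^{-n\tau}$ and $f\in E_n$ for some $n$.

Since $T_\tau$ is compact, this determines its spectrum. On the invariant complement $\ker\Pi_n$ of $E_n$, the number $e^{-n\tau}$ is not an eigenvalue, so it is not in the spectrum. Thus $\Pi_n$ is the Riesz projection and the eigenvalue is semisimple.

The generator of a compact semigroup has compact resolvent. If $Nf=\lambda f$, then $T_tf=e^{-\lambda t}f$. Together with (4), this gives the same conclusions for $N$.

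Finally, on $\bigcap_{n\le m}\ker\Pi_n$ the operator $T_1$ has spectral radius $e^{-m-1}$. So $T_t$ has norm $O(e^{-mt})$ there. Adding the term $e^{-mt}\Pi_m$ gives the last assertion. ∎

### Proof of Theorem D

Suppose $k\le2$. Each coordinate of $x$ is $O(1+|x|^2)$, so $\mu$ has a Euclidean exponential moment. Let $g\in L^{q'}(\mu)$ annihilate the polynomials. The Euclidean Fourier transform of $gp$ is holomorphic in a tube around $\mathbb R^\nu$, and all its derivatives vanish at $0$. Hence $g=0$.

Suppose $k\ge3$. We use a classical construction from the moment problem. The function
$$\psi(\zeta)=\exp\big(-(1-i\zeta)^{3/4}\big)$$
is holomorphic near the closed upper half-plane, where $|\psi(\zeta)|\le e^{-c|\zeta|^{3/4}}$. By Cauchy's theorem, $\int_{\mathbb R}\zeta^m\psi(\zeta)\,d\zeta=0$ for all $m\ge0$.

Let $\chi(x')$ be continuous with compact support. For $x'\in\operatorname{supp}\chi$, (F1) gives $p(x)\ge ce^{-C|\zeta|^{2/k}}$. Since $2/k<3/4$, the function
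$$g(x)=\chi(x')\psi(\zeta)/p(x)$$
is bounded. It satisfies $\int gh\,d\mu=0$ for every polynomial $h$. As $\chi$ is arbitrary, the closure of the polynomials has infinite codimension.

Now let $\varphi\in\mathcal F$ and $\lambda=\lambda_\varphi$. By homogeneity, $LJ_n\varphi=J_{n-2}L\varphi=\lambda J_{n-2}\varphi$. Therefore
$$\frac{h_n^\varphi}{n!}=\sum_{l\le n/2}\frac{(\lambda/2)^l}{l!}J_{n-2l}\varphi=e^{L/2}J_n\varphi=e^{\lambda/2}\,\Pi_n\varphi .$$
Since $\mathcal F$ is total and $E_n$ is finite-dimensional, these polynomials span $E_n$. For $k\ge3$, no set of polynomials is total, and the total set $\mathcal F$ cannot lie in the closure of the polynomials. These two facts disprove parts (b) and (a) of [LP, Theorem 12] for $k\ge3$. ∎

## 4. A Bernstein inequality

We work in $L^2(G,dx)$ and put $\Theta=\mathbf 1_{[0,1]}(L)$. A *word* is a product $W=Z_{i_1}\cdots Z_{i_\ell}$, possibly empty. Its length is $\ell$, and its degree is the sum of the degrees of its letters. Given weights $w_1,\dots,w_k>0$, put
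$$w(W)=\prod_{m=1}^{\ell} w_{\deg Z_{i_m}}.$$
By (F2), all the operators $L^{a/2}W\Theta$, $a\ge0$, are bounded.

**Lemma 4.** *There is $\varepsilon\in(0,1)$, depending only on $G$ and the basis, with the following property. Let $n\ge1$, and let $S$ be the maximum of $\|W\Theta\|/w(W)$ over words of length at most $n$. Fix $j$, put $b=w_j^{1/j}$, and assume*
$$\varepsilon b\ge1,\qquad n\,w_{l+1}\le\varepsilon b\,w_l\quad(j\le l<k).\tag{5}$$
*Then $\|W\Theta\|\le\frac12S\,w(W)$ for every nonempty word of length at most $n$ whose letters have minimal degree $j$.*

*Proof.* The constants in this proof depend only on $G$ and the basis. Let $\mathcal W$ be the set of words of length at most $n$ all of whose letters have degree at least $j$. For $0\le a\le2j$, put
$$S_a=\max_{W\in\mathcal W}\frac{\|L^{a/2}W\Theta\|}{b^a\,w(W)}.$$
Then $S_0\le S$, and the spectral theorem gives
$$S_a\le S^{1-a/(2j)}\,S_{2j}^{a/(2j)}\le S+S_{2j}.\tag{6}$$

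Let $W\in\mathcal W$. Expand $[X_i,W]$ by the Leibniz rule. There are at most $n$ terms, and each nonzero one raises the degree of one letter by one. By (5),
$$[X_i,W]=\sum_{W'\in\mathcal W}c_{W'}W',\qquad\sum|c_{W'}|\,w(W')\le C\varepsilon b\,w(W).\tag{7}$$

Apply $WX_i=X_iW-[X_i,W]$ repeatedly. This writes $L^jW-WL^j$ as a sum of a bounded number of terms
$$\pm X_I\,(\operatorname{ad}X_{i_1})\cdots(\operatorname{ad}X_{i_{2j-a}})(W),\qquad a=|I|<2j .$$
By (F2) and (7), such a term, composed with $\Theta$, has norm at most $C\varepsilon^{2j-a}b^{2j}S_a\,w(W)$. Also
$$\|WL^j\Theta\|=\|W\Theta L^j\Theta\|\le\|W\Theta\|.$$
Using (5) and (6), we obtain
$$S_{2j}\le b^{-2j}S+C\sum_{a<2j}\varepsilon^{2j-a}S_a\le C\varepsilon\,(S+S_{2j}).$$
For small $\varepsilon$ this gives $S_{2j}\le C\varepsilon S$. Then (6) gives $S_j\le C\sqrt\varepsilon\,S$.

Now let $W=W_1ZW_2\in\mathcal W$ with $\deg Z=j$. Write
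$$W=ZW_1W_2-[Z,W_1]W_2.$$
By (F2),
$$\|ZW_1W_2\Theta\|\le C\|L^{j/2}W_1W_2\Theta\|\le CS_j\,w(W).$$
The commutator produces at most $n$ terms. In each, $Z$ and a letter of degree $l\ge j$ are replaced by their bracket, which has degree $l+j$. If $l+j\le k$, then (5) gives
$$w_{l+j}\le(\varepsilon b/n)^jw_l\le(\varepsilon/n)\,w_jw_l.$$
Otherwise the bracket vanishes. Hence $\|[Z,W_1]W_2\Theta\|\le C\varepsilon S\,w(W)$.

Altogether $\|W\Theta\|\le C\sqrt\varepsilon\,S\,w(W)$. Choose $\varepsilon$ so that $C\sqrt\varepsilon\le\frac12$. ∎

**Proposition 5.** *If $W$ has letters of degrees $j_1,\dots,j_\ell$ with $\ell\le n$, then*
$$\|W\Theta\|\le\prod_{m=1}^{\ell} C\,n^{j_m(H_k-H_{j_m})}.$$
*In particular, $\|X_I\Theta\|\le(Cn^{H_k-1})^n$ for $|I|=n$.*

*Proof.* Put $b_j=\varepsilon^{-1}(n/\varepsilon)^{H_k-H_j}$ and $w_j=b_j^j$. Then $b_1\ge\dots\ge b_k=1/\varepsilon$ and $nw_{l+1}=\varepsilon b_lw_l$. So (5) holds for every $j$, and Lemma 4 applies to every nonempty word. The empty word contributes $1$ to the maximum. Thus $S\le\max(1,S/2)$. Since $S$ is finite, $S\le1$. ∎

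These estimates pass to the heat kernel. Let $W$ have degree $m\ge1$. By dilation, $\|W\mathbf 1_{[0,l]}(L)\|=l^{m/2}\|W\Theta\|$. Splitting the spectrum of $L$ into unit intervals gives
$$\|WP_{1/2}\|\le\|W\Theta\|\sum_{l\ge1}l^{m/2}e^{-(l-1)/4}\le(Cm)^{m/2}\|W\Theta\|.$$
Since $Wp=p_{1/4}*(WP_{1/2}\,p_{1/4})$, the Cauchy–Schwarz inequality yields
$$\sup_G|Wp|\le(Cm)^{m/2}\|W\Theta\|.\tag{8}$$

## 5. Upper bounds

**Proposition 6.** *Let $\sigma\ge\frac12$. Suppose that $\|X_I\Theta\|\le(Cn^\sigma)^n$ whenever $|I|=n\ge1$. Then $\|\Pi_n\|_q\le(C'n^\sigma)^n$.*

*Proof.* Choose $\theta<1$ and an integer $\kappa\ge2$ such that $\theta'=\theta(1-1/\kappa)>1/q$. Put $M=\kappa n$.

For $y\in G$, let $u_y(x)=p(y^{-1}x)$. Fix $x\in B$ and put $g(r)=u_y(\delta_rx)$ for $0\le r\le1$. By (F1), $|g|\le Ce^{-\theta|y|^2/2}$. By (2), (8) and left invariance,
$$\Big|g(r)-\sum_{j<M}r^jJ_ju_y(x)\Big|\le(CM^{\sigma-1/2})^M\,r^M .$$
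Since $\sigma\ge\frac12$, we can enlarge the last constant so that Lemma 2 applies. It gives
$$|J_nu_y(x)|\le(Cn^{\sigma-1/2})^n\,e^{-\theta'|y|^2/2}.$$
Now $J_nP_1f(x)=\int f(y)\,J_nu_y(x)\,dy$. By (1),
$$\sup_B|J_nP_1f|\le(Cn^{\sigma-1/2})^n\|f\|_q.$$
Lemma 3 finishes the proof. ∎

Propositions 5 and 6 give the upper bound in Theorem B.

### The upper bound in Theorem C

Let $t$ range over a compact subinterval of $(0,\infty)$. Fix $x,y\in G$ and put
$$R=1+|x|+|y|,\qquad s=\sqrt{1-\rho^2},\qquad\gamma(t)=\delta_{1/s}(y^{-1}\delta_\rho x).$$
Then $p_{1-\rho^2}(y^{-1}\delta_\rho x)=s^{-Q}p(\gamma(t))$. For smooth $u$,
$$\frac d{dt}u(\gamma(t))=\sum_ia_i(t)\,(Z_iu)(\gamma(t)).$$
By the Campbell–Hausdorff formula, $a_i$ is a polynomial in $(x,y)$ whose coefficients are analytic in $t$. Dilating $x$ and $y$ dilates $\gamma$, so $a_i$ is homogeneous of degree $\deg Z_i$. Hence
$$|a_i^{(l)}|\le C^{l+1}\,l!\,R^{\deg Z_i},\qquad|(s^{-Q})^{(l)}|\le C^{l+1}\,l!.\tag{9}$$
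By Proposition 5 and (8), words of length at most $M$ satisfy
$$\sup_G|Wp|\le C\,w(W),\qquad\text{where } w_j=CM^{j/2+j(H_k-H_j)}.\tag{10}$$

Differentiate $s^{-Q}p(\gamma(t))$ successively $M$ times. Each resulting term is a product of derivatives of the coefficients with one factor $(Wp)(\gamma(t))$. Majorize each term by (9) and (10). A differentiation either hits a coefficient or adds a letter to $W$. The first possibility multiplies the sum of the majorants by at most $CM$, and the second by at most $C\max_jR^jw_j$.

Since $j(H_k-H_j)\le k-j$,
$$R^jw_j=C\,(R/\sqrt M)^j\,M^{j+j(H_k-H_j)}\le CM^ke^{R^2/M}.$$
Also $p(x)^{1/q}p(y)^{-1/q}\le Ce^{R^2}$. Therefore
$$|\partial_t^MK_t(x,y)|\le(CM^k)^Me^{2R^2}.$$

Apply Lemma 2 to $g(r)=K_{t+r}(x,y)$. By Lemma 1(b) and Taylor's formula, we may take
$$\alpha=Ce^{-cR^2},\qquad\beta=(CM^{k-1})^Me^{2R^2}.$$
Take $M=\kappa n$, with the integer $\kappa$ so large that $c'=c(1-1/\kappa)-2/\kappa>0$. This gives
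$$|\partial_t^nK_t(x,y)|\le(Cn^k)^ne^{-c'R^2},$$
locally uniformly in $t$. So $t\mapsto T_t$ is smooth in operator norm, and $\|N^nT_t\|_q=\|\partial_t^nT_t\|_q\le(Cn^k)^n$. ∎

## 6. Lower bounds

Let $\varphi=\langle\pi(\cdot)F,F'\rangle$ be as in (F3), and put $f_n=\varphi\circ\delta_{\sqrt n}$. Then $|f_n|\le1$ and
$$J_nP_1f_n=e^{-\lambda n/2}\,n^{n/2}J_n\varphi.$$
By Lemma 3,
$$\|\Pi_n\|_q\ge\|\Pi_nf_n\|_1\ge c^nn^n\,[J_n\varphi],\tag{11}$$
where $c$ does not depend on the unit vector $F'$.

For the rest of this section, let $k\ge2$. By Kirillov's theory we can choose $\pi$ with $\pi(\exp\zeta U)=e^{i\zeta}$. Fix an eigenvector $F$ as in (F3).

### The lower bound in Theorem B

Some $X=X_i$ satisfies $\pi(X)F\ne0$, since otherwise $\pi(U)F=0$. By skew-symmetry, $\pi(X)^jF\ne0$ for all $j$.

Write $n=km+j$ with $0\le j<k$, and take $F'=\pi(X)^jF/\|\pi(X)^jF\|$. We have
$$\varphi(\exp(aX+\zeta U))=e^{i\zeta}\langle\pi(\exp aX)F,F'\rangle .$$
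So the coefficient of $a^j\zeta^m$ in $J_n\varphi$ has modulus
$$\frac{\|\pi(X)^jF\|}{j!\,m!}\ge c\,n^{-n/k}.$$
By (11), $\|\Pi_n\|_q\ge\|\Pi_nf_n\|_1\ge(cn^{1-1/k})^n$.

In particular, the operators $n^{-n/4}\Pi_n:C_b(G)\to L^1(\mu)$ have unbounded norms. By the uniform boundedness principle, there is $f\in C_b(G)$ with $\|\Pi_nf\|_1\ge n^{n/4}$ for infinitely many $n$. For this $f$, the series $\sum e^{-nt}\Pi_nf$ diverges for every $t$. ∎

### The lower bound in Theorem C

Take $F'=F$, so that $\varphi(e)=1$, and put $r=\sqrt n$. Then
$$T_tf_n(x)=e^{-\lambda r^2(1-\rho^2)/2}\,\varphi(\delta_{r\rho}x')\,e^{i(r\rho)^k\zeta}.$$
Thus $\partial_t^nT_tf_n(x)$ equals $e^{i(r\rho)^k\zeta}$ times a polynomial in $\zeta$ of degree at most $n$. The coefficient of $\zeta^n$ is
$$\big(-ik(r\rho)^k\big)^n\,e^{-\lambda r^2(1-\rho^2)/2}\,\varphi(\delta_{r\rho}x').$$
If $|x'|\le c_0/r$ with $c_0$ small, this has modulus at least $c^nr^{kn}$. For such $x'$, inequality (3), rescaled to $[0,r^k]$, gives
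$$\int_0^{r^k}|\partial_t^nT_tf_n|\,d\zeta\ge c^nr^{2kn}.$$
These $x'$ form a set of measure at least $cr^{-Q}$. On the region of integration $|x|\le Cr$, so $p(x)\ge c^n$. Hence
$$\|N^nT_t\|_q\ge\|\partial_t^nT_tf_n\|_1\ge(cn^k)^n.$$
This completes the proof of Theorem C. ∎

## 7. Both exponents in Theorem B are attained

### Free groups

Let $G$ be free nilpotent of step $k$ with $d\ge k$ generators. On $L^2(\mathbb R^{k-1})$, put $\Phi(\xi)=\xi_1\cdots\xi_{k-1}$ and
$$\pi(X_l)=\partial_{\xi_l}\ \ (l<k),\qquad\pi(X_k)=i\Phi,\qquad\pi(X_l)=0\ \ (l>k).$$
All brackets of length greater than $k$ vanish. So this defines a unitary representation of $G$, generated by translations and unimodular multipliers. It is irreducible, because it contains all translations and modulations.

By (F3), the operator $\pi(L)=-\Delta+\Phi^2$ has discrete spectrum. Let $F>0$ be its normalized ground state, with eigenvalue $\lambda$. We claim that
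$$\|\Phi^nF\|\ge(cn^{H_k-1})^n.\tag{12}$$

Put $b_j=n^{H_k-H_j}$ and $a_j=n/b_j$. Then $b_1\ge\dots\ge b_k=1$ and $b_j^{j+1}=nb_{j+1}^{j+1}$. Downward induction gives
$$a_ja_{j+1}\cdots a_{k-1}=b_j^{\,j}\qquad(1\le j<k).$$
Define points of $\mathbb R^{k-1}$ by $z_k=0$ and $z_j=(0,\dots,0,a_j,\dots,a_{k-1})$.

The segment $[z_{j+1},z_j]$ has length $n/b_j$. Consider its $4/b_j$-neighbourhood. There $|\xi_l|\le4/b_j$ for $l<j$. Also $|\xi_l|\le5a_l$ for $l\ge j$, because $a_l\ge1/b_j$. Hence on this neighbourhood
$$|\Phi|\le Cb_j^{-(j-1)}b_j^{\,j}=Cb_j,\qquad|\Phi^2-\lambda|\le Cb_j^2 .$$

The positive function $F$ solves $\Delta F=(\Phi^2-\lambda)F$. By the rescaled Harnack inequality [GT, Theorem 8.20], it varies by at most a fixed factor on each ball of radius $1/b_j$ centred on the segment. A chain of $n$ such balls gives $F(z_j)\ge c^nF(z_{j+1})$.

Following all $k-1$ segments from $0$, we find that $F\ge c^n$ on the ball of radius $1/(2b_1)$ about $z_1$. On that ball $\xi_l\ge a_l/2$ for all $l$, so $\Phi\ge2^{1-k}b_1$. Its volume is $cb_1^{1-k}$, a constant times a fixed power of $n$. Since $b_1=n^{H_k-1}$, this proves (12).

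Take $F'=\Phi^nF/\|\Phi^nF\|$. The coefficient of $a^n$ in the Taylor series of $\varphi(\exp aX_k)$ has modulus $\|\Phi^nF\|/n!$. By (11) and (12),
$$\|\Pi_n\|_q\ge(cn^{H_k-1})^n.$$
This matches the general upper bound. ∎

### Filiform groups

The model filiform algebra has basis $X,Y_1,\dots,Y_k$. Its only nonzero basic brackets are $[X,Y_j]=Y_{j+1}$ for $j<k$, and $L=-X^2-Y_1^2$. By Proposition 6 and the general lower bound, it suffices to prove
$$\|X_I\Theta\|\le(Cn^{1-1/k})^n\qquad(|I|=n).\tag{13}$$

In the coordinates $\exp(\sum y_jY_j)\exp(\xi X)$, we have
$$X=\partial_\xi,\qquad Y_1=\sum_j\frac{\xi^{j-1}}{(j-1)!}\,\partial_{y_j}.$$
The Fourier transform in $y$ decomposes $L^2(G)$ as a direct integral of copies of $L^2(\mathbb R)$, indexed by the real polynomials $\Phi$ of degree less than $k$. In the fibre at $\Phi$, the field $Y_j$ is multiplication by $i\Phi^{(j-1)}$. The operator $L$ becomes $L_\Phi=-\partial_\xi^2+\Phi^2$, with quadratic form
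$$\mathcal E(v)=\|v'\|^2+\|\Phi v\|^2.$$
Put $\Theta_\Phi=\mathbf 1_{[0,1]}(L_\Phi)$. All constants below are independent of $\Phi$.

**Step 1: confinement.** By (F2) and the Löwner–Heinz inequality, $|Y_j|^{2/j}\le CL$. In the fibres this reads
$$\int|\Phi^{(j-1)}|^{2/j}|v|^2\le C\,\mathcal E(v).$$
So we can fix $C_0$ such that the closed set
$$\Omega=\{\xi:\ |\Phi^{(j-1)}(\xi)|\le C_0\text{ for }1\le j\le k\}$$
satisfies
$$\mathcal E(v)\ge4\int_{\mathbb R\setminus\Omega}|v|^2.\tag{14}$$
If $\Omega$ is empty, then $\Theta_\Phi=0$. Otherwise, define
$$\omega(\xi)=\min_{\xi_0\in\Omega}\Big|\int_{\xi_0}^\xi|\Phi|\,\Big|.$$

**Step 2: an Agmon estimate.** For $R>0$, let $\phi=\min(\omega/2,R)$ and $m=\|e^\phi\Theta_\Phi\|$. Then $|\phi'|\le|\Phi|/2$, and $\phi=0$ on $\Omega$.

Let $u$ be a unit vector in the range of $\Theta_\Phi$, and put $v=e^\phi u$. The vector $L_\Phi u$ lies in the same range and has norm at most $1$. Using (14),
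$$m^2\ge\operatorname{Re}\langle e^\phi L_\Phi u,v\rangle=\mathcal E(v)-\|\phi'v\|^2\ge\tfrac34\mathcal E(v)\ge3(\|v\|^2-1).$$
Taking the supremum over $u$ gives $m^2\le3/2$. Letting $R\to\infty$, we get
$$\|e^{\omega/2}\Theta_\Phi\|\le2.\tag{15}$$

**Step 3: bounding the multipliers.** Let $\xi_0\in\Omega$ realize $\omega(\xi)$. Put $\ell=|\xi-\xi_0|$ and $c_i=|\Phi^{(i-1)}(\xi_0)|\le C_0$. By (3), rescaled to the interval between $\xi_0$ and $\xi$, we have $c_i\ell^i\le C\omega(\xi)$. Taylor's formula then gives, for every $n\ge1$,
$$|\Phi^{(j-1)}(\xi)|\le\sum_{i=j}^kc_i^{\,j/i}(c_i\ell^i)^{1-j/i}\le C(1+\omega(\xi))^{1-j/k}\le C_1n^{1-j/k}e^{\omega(\xi)/(2n)}.\tag{16}$$

**Step 4: conclusion.** Take $w_j=\Lambda n^{1-j/k}$ with $\Lambda=\max(C_1,1/\varepsilon)$, where $\varepsilon$ comes from Lemma 4. By (15) and (16), every word of length at most $n$ in $Y_2,\dots,Y_k$ satisfies $\|W\Theta\|\le2w(W)$.

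Every other word contains a letter of degree $1$. Condition (5) holds for $j=1$, because $\varepsilon w_1\ge1$ and
$$nw_{l+1}/w_l=n^{1-1/k}\le\varepsilon w_1.$$
Lemma 4 therefore gives $S\le\max(2,S/2)$, so $S\le2$. This proves (13) and completes the proof of Theorem B. ∎
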